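\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}

\title{Exact shock envelopes and existence of stationary flows\\ of a polariton condensate past an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stationary one-dimensional flow of a pumped polariton condensate past an obstacle of arbitrary shape and strength is studied for weak damping. The Whitham equations of the problem are shown to be Hamiltonian and are integrated exactly. This gives the whole dispersive shock in terms of complete elliptic integrals. In supersonic flow the shock lies upstream and can have a soliton edge only for Mach numbers below $\sqrt{8/3}$. In subsonic flow past a strong obstacle a stationary shock appears downstream. We prove that these profiles are the weak-damping limits of exact solutions. We also prove that, for every velocity and every integrable obstacle potential, a stationary flow exists once the damping is small enough.
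\end{abstract}

\section{Introduction}

Microcavity polaritons form a quantum fluid that can be set in motion, guided along a wire and sent against a defect \cite{cc}. The fluid is continuously lost and replenished, and this changes even the simplest problem of its hydrodynamics, the one-dimensional flow past an obstacle. A conservative condensate has a window of velocities around the speed of sound in which the flow is unsteady and emits solitons or dispersive shocks \cite{hakim,pavloff,legk}. Kamchatnov and Kartashov \cite{kk} (see also \cite{kk2}) found that pumping and nonlinear damping can make the upstream shock stationary. From the perturbed Whitham equations \cite{k04} they calculated the wavelength and decay rate of its small-amplitude tail. They obtained the rest of the pattern, and a critical obstacle strength, numerically. Larr\'e, Pavloff and Kamchatnov \cite{lpk} solved the linear response problem for arbitrary damping. They treated a strong $\delta$ obstacle by joining a hydraulic solution to a numerical solution of the Whitham equations, and for still stronger obstacles they observed stationary states whose upstream part is no longer a modulated cnoidal wave. To our knowledge, the nonlinear part of the shock has not been found analytically, and existence results in models of this kind concern weak inhomogeneities (cf.\ \cite{ks}).

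Here we remove both restrictions in the regime of weak damping. We integrate the Whitham equations, prove that they govern exact solutions, including at the edges of the shock, and prove that such solutions exist for obstacles of any strength. Several of our tools have a history. Outside the obstacle the stationary equation is of the type studied by averaging in reaction--diffusion and Ginzburg--Landau problems \cite{kh,doelman}. Our first integral is an instance of the known adiabatic invariance of the flux through a closed orbit in a volume-preserving flow \cite{nvv}. The limit is justified by a compactness argument in the spirit of \cite{av}.

\section{Theoretical model}

We use the model of \cite{kb,kk}, in units in which the equilibrium density and the sound velocity equal one:
\begin{equation}\label{gp}
i\psi_t+\tfrac12\psi_{xx}-|\psi|^2\psi=V(x)\psi+i\Ga(1-|\psi|^2)\psi,\qquad 0<\Ga\le1 .
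\end{equation}
The potential $V$ is any real integrable function, for example the Gaussian of \cite{kk}. A term $\varkappa\delta(x)$ may be added, in which case derivatives at $x=0$ are means of their one-sided values. For an incident velocity $M>0$ we put $\psi=e^{-i\mu t}\phi(x)$ and obtain
\begin{equation}\label{ode}
\phi''=2(|\phi|^2+V-\mu)\phi+2i\Ga(1-|\phi|^2)\phi,\qquad \mu=1+\tfrac12M^2 .
\end{equation}
The density, current and momentum flux,
\[
\rho=|\phi|^2,\qquad J=\mathrm{Im}(\bar\phi\phi'),\qquad P=\tfrac12|\phi'|^2+\mu\rho-\tfrac12\rho^2,
\]
satisfy
\begin{gather}
J'=2\Ga\rho(1-\rho),\qquad P'=V\rho'+2\Ga J(1-\rho),\label{bal}\\
\tfrac14\rho'^2=R(\rho)\equiv\rho^3-2\mu\rho^2+2P\rho-J^2 .\label{cubic}
\end{gather}
A \emph{stationary flow} is a solution on the whole line with $\rho\to1$ and $J\to M$ as $|x|\to\infty$. The uniform flow corresponds to the point $O=(M,M^2+\frac12)$ of the $(J,P)$ plane. We write
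\[
\ep=M^2-1,\qquad P_1=\tfrac12(1+M^2),\qquad B=R(1)=2(P-P_1)-J^2 .
\]
The quantity $B$ vanishes at $O$ and obeys
\begin{equation}\label{B}
B'=2V\rho'+4\Ga J(1-\rho)^2 .
\end{equation}
Hence the drag $F=-\int V\rho'\,dx$ equals $2\Ga\int J(1-\rho)^2dx$. This is the exact counterpart of a perturbative formula of \cite{lpk}. We need three further facts.

\medskip\noindent
(a) \emph{If a solution exists on $[x-2,x+2]$, then $|\phi(x)|+|\phi'(x)|\le C$, where $C$ depends only on $M$ and on an upper bound for $\int|V|$.}

Let $\chi$ be a cutoff supported in this interval and equal to one on $[x-1,x+1]$, and put $w=\chi^2\phi$. Multiplying \eqref{ode} by $\chi^4\bar\phi$ and taking the real part, we get
\[
\int|w'|^2+2\int\chi^4\rho^2=4\int\chi'^2\chi^2\rho+2\int(\mu-V)|w|^2 .
\]
Since $\sup|w|^2\le\|w\|_2\|w'\|_2$, the right side is at most $\frac12\int|w'|^2+\int\chi^4\rho^2+\mathrm{const}$. This bounds $\phi$, and \eqref{ode} then bounds $\phi'$. For $V\ge0$ the bound on $\phi$ does not depend on $V$.

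\medskip\noindent
(b) \emph{A solution on the whole line with $\inf J>0$ is a stationary flow.}

By (a) and \eqref{B}, $\int(1-\rho)^2<\infty$, so $\rho\to1$. Every limit of distant translates is then a solution with $V=0$, $\rho\equiv1$ and $J>0$. For such a solution \eqref{ode} gives $J=M$.

\medskip\noindent
(c) \emph{Wherever $\rho\le1$ and $J\ge0$,}
\begin{equation}\label{trap}
\rho\le P/P_1,\qquad -2|V|\le(\ln P)'\le2|V|+2\Ga .
\end{equation}
Indeed, there $P\ge\frac12|\phi'|^2+P_1\rho$, so that $|\rho'|\le2P$ and $J\le P$. In particular, if $\rho(x_1)<1$ and $P(x_1)\exp(2\int_{-\infty}^{x_1}|V|)<P_1$, then $\rho<1$ to the left of $x_1$ for as long as $J\ge0$.

\section{Whitham approximation and its first integral}

For $\Ga=0$ and $V=0$ both $J$ and $P$ are constant, and $\rho''=2R'(\rho)$. Bounded solutions exist when $(J,P)$ lies in the compact set $\cD$ on which $R$ has real roots $0\le\nu_1\le\nu_2\le\nu_3$. They are the translates of
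\begin{equation}\label{cn}
\rho=\nu_1+m\Delta\,\mathrm{sn}^2(\sqrt\Delta\,x,m),\qquad \Delta=\nu_3-\nu_1,\quad m=\frac{\nu_2-\nu_1}{\Delta},
\end{equation}
together with the constant $\rho=\nu_2$ when $m=1$. The wavelength is $L=\int_{\nu_1}^{\nu_2}R^{-1/2}d\rho=2K(m)/\sqrt\Delta$. The roots add up to $2\mu$, so
\begin{equation}\label{roots}
\nu_1=1+\frac{\ep-(1+m)\Delta}{3},\qquad
\nu_2=1+\frac{\ep-(1-2m)\Delta}{3},\qquad
\nu_3=1+\frac{\ep+(2-m)\Delta}{3}.
\end{equation}
Also $J^2=\nu_1\nu_2\nu_3$ and $2P=\nu_1\nu_2+\nu_1\nu_3+\nu_2\nu_3$.

On the boundary of $\cD$ there is a double root $r$, and
\begin{equation}\label{hyd}
J^2=2r^2(\mu-r),\qquad P=2\mu r-\tfrac32r^2,\qquad dP/dJ=J/r .
\end{equation}
For $J\ge0$ the boundary consists of two curves. On the harmonic boundary $\cH$ we have $\nu_1=\nu_2=r_h(J)\le2\mu/3$ and $P=P_h(J)$. On the soliton boundary $\cS$ we have $\nu_2=\nu_3=r_s(J)\ge2\mu/3$ and $P=P_s(J)$. They meet at a cusp, where $J$ is maximal.

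Let $\av{h}$ be the mean of a polynomial $h(\rho)$ over a period, with $\av h=h(r)$ on the boundary. Over one period, or over a whole soliton,
\[
\int(\nu_2-\rho)\,dx\le\int_{\nu_1}^{\nu_2}\frac{d\rho}{\sqrt{\rho-\nu_1}}\le2\sqrt{2\mu}.
\]
Therefore, for every bounded solution and every interval $I$,
\begin{equation}\label{erg}
\Big|\int_I\big(h(\rho)-\av h\big)dx\Big|\le C_h ,
\end{equation}
with one constant for all of $\cD$. In particular, $\av h$ is continuous on $\cD$.

Averaging \eqref{bal} gives the stationary Whitham equations
\begin{equation}\label{W}
\dot J=f\equiv2\av{\rho(1-\rho)},\qquad \dot P=g\equiv2J\av{1-\rho},
\end{equation}
where the dot denotes $d/dX$ and $X=\Ga x$. Here $\av\rho=\nu_3-\Delta E(m)/K(m)$ and $3\av{\rho^2}=4\mu\av\rho-2P$. (In \cite{kk} the factor $J$ in $g$ is given its incident value, which is sufficient in the tail.) On the boundary \eqref{W} reduces to the hydraulic equation $\dot J=2r(1-r)$. The following statement justifies \eqref{W} on all of $\cD$.

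\medskip\noindent
\textbf{Lemma.} \emph{Let $\Ga\to0$ along a sequence, with points $x_k$ and with $\int|V|$ bounded. Suppose that solutions of \eqref{ode} exist for $X=\Ga(x-x_k)$ in a closed interval and for a distance tending to infinity beyond its ends, and that $\int|V|\to0$ over this range. Then along a subsequence $(J,P)$ converges, locally uniformly in $X$, to a solution of \eqref{W} in $\cD$. On windows of fixed length in $x$, the density and its derivative approach those of a bounded conservative solution with the local values of $J$ and $P$.}

\medskip
By (a) and \eqref{bal}, $J$ and $P$ are Lipschitz in $X$ up to an error $o(1)$, so a subsequence converges. Also by (a), every sequence of translates has a subsequence tending to a bounded solution with $\Ga=V=0$. This proves the last assertion. By \eqref{erg}, the averages of $2\rho(1-\rho)$ and $2J(1-\rho)$ over a window of length $T$ differ from $f$ and $g$ by $O(1/T)+o(1)$. Summing over windows, and letting first $\Ga\to0$ and then $T\to\infty$, gives the integral form of \eqref{W}.

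\medskip
We now integrate \eqref{W}. Put
\begin{equation}\label{G}
G(J,P)=\int_{\nu_1}^{\nu_2}(1-\rho)\sqrt{R(\rho)}\,d\rho .
\end{equation}
Since $\partial_PR=2\rho$ and $\partial_JR=-2J$, in the interior of $\cD$ we have
\begin{equation}\label{ham}
\dot J=\frac2L\,\frac{\partial G}{\partial P},\qquad \dot P=-\frac2L\,\frac{\partial G}{\partial J}.
\end{equation}
Thus the Whitham system is Hamiltonian up to a change of the independent variable, and $G$ is conserved. The substitution $\rho=\nu_1+\Delta t$ gives
\begin{equation}\label{Gm}
G=\tfrac13\Delta^{5/2}\,[\Delta\,q(m)-\ep\,p(m)],
\end{equation}
where, with $Q=t(m-t)(1-t)$,
\begin{align*}
p&=\int_0^m\!\sqrt Q\,dt=\tfrac2{15}\big[2(1-m+m^2)E-(1-m)(2-m)K\big],\\
q&=\int_0^m\!(1+m-3t)\sqrt Q\,dt=\tfrac2{21}\big[(1-m)(2-2m-m^2)K-(1+m)(1-2m)(2-m)E\big].
\end{align*}
Both functions are positive for $m>0$, because the mean of $t$ with weight $\sqrt Q$ is less than $m/2$. Both behave as $\pi m^2/8$ at small $m$, and $p(1)=4/15$, $q(1)=4/21$.

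Three rules govern the solutions of \eqref{W} with $J>0$.

\smallskip\noindent
(i) We have $\dot B=4J\av{(1-\rho)^2}$, which is positive except at $O$. Call a solution with $\inf J>0$ \emph{upstream} if it is defined for all $X\le0$, and \emph{downstream} if it is defined for all $X\ge0$. Since $B$ is bounded, both kinds tend to $O$ at infinity. Hence $B\ge0$ upstream and $B\le0$ downstream.

\smallskip\noindent
(ii) $G$ is constant as long as the solution avoids $\cS$. Indeed, $G$ is continuous on $\cD$, is conserved in the interior, and vanishes on $\cH$.

\smallskip\noindent
(iii) A solution cannot leave $\cS$ at a point where $\Delta>\max(\ep,0)$. To see this, put $z=P_s(J)-P\ge0$. Then $\dot z=(2J/r_s)\av{(1-\rho)(\rho-r_s)}$. As $z\to0$ we have $r_s-\nu_2=O(\sqrt z)$ and $L=O(|\ln z|)$. So the integral over a period tends to the integral over the soliton $\rho=r_s-\Delta\,\mathrm{sech}^2(\sqrt\Delta\,x)$, for which $r_s=1+(\ep+\Delta)/3$. This gives
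\begin{equation}\label{edge}
L\dot z\to\frac{4J\sqrt\Delta}{3r_s}\,(\ep-\Delta).
\end{equation}
Hence $\dot z<0$ at all nearby interior points.

\section{Subsonic flow}

Let $M\le1$, and consider first a downstream solution. The roots add up to at most $3$, so $B\le0$ means $\nu_2\le1\le\nu_3$. Hence $J$ is nondecreasing and $J\le M$. The only point of $\cS$ that the solution can reach is $O$, and there it stays. By (ii), $G=G(O)$.

For $M=1$ this gives $G=0$, so the solution lies on $\cH$. In this case let $\cC_+$ be the part of $\cH$ with $J\ge0$.

For $M<1$ the point $O$ lies on $\cS$ and has $\Delta=1-M^2$. Equation \eqref{Gm} becomes
\begin{equation}\label{sub}
\Delta=(1-M^2)\,y(m),\qquad y^{5/2}\,[\,y\,q(m)+p(m)\,]=\tfrac{16}{35}.
\end{equation}
There is exactly one positive root $y$ for each $m\in(0,1]$. It satisfies $y(1)=1$ and $y\to\infty$ as $m\to0$. Let $\cC_+$ be the arc defined by \eqref{roots} and \eqref{sub}, from $m=1$ down to the first zero of $\nu_1$.

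The vector field is tangent to this arc. By (i) it does not vanish inside the arc, and by \eqref{edge} it points towards $O$. Therefore $B<0$, $\nu_2<1$ and $f>0$ on the arc, except at $O$. The arc is a graph $P=P_+(J)$ over $0\le J\le M$, and its end $P_e=P_+(0)$ satisfies $0<P_e<P_1$. By \eqref{edge}, $O$ is reached at a finite $X$. Equations \eqref{roots} and \eqref{sub} thus describe a \emph{stationary dispersive shock downstream of the obstacle}, which ends in a dark soliton on the undisturbed background.

Next consider an upstream solution with $J(0)\le M$. If $M<1$, then $z$ is nonincreasing near $O$ and tends to zero as $X\to-\infty$. So the solution starts on $\cS$, and by (iii) it stays there unless it reaches the cusp. On the branch $r<1$ the current exceeds $M$ and grows, and the motion cannot be continued past the cusp, where $f>0$. This branch is therefore excluded.

If $M=1$, every interior point has $G>0$. By (ii) and (iii) the whole past of such a point has the same value of $G$, which contradicts $G(O)=0$. Points of $\cH$ other than $O$ are excluded because there $B=(1-r)^2(1-\nu_3)<0$.

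So for $M\le1$ the upstream solution lies on the hydraulic branch
\[
\cC_-=\{P=P_s(J),\ r_s\ge1\}.
\]

\section{Supersonic flow}

For $M>1$ the point $O$ lies on $\cH$, away from $\cS$. By (ii), $G=0$ on the tails of all upstream and downstream solutions. By \eqref{Gm}, this level set consists of $\cH$ and of the arc
\begin{equation}\label{sup}
\Delta=(M^2-1)\,d(m),\qquad
d(m)=\frac75\;\frac{2(1-m+m^2)E-(1-m)(2-m)K}{(1-m)(2-2m-m^2)K-(1+m)(1-2m)(2-m)E}.
\end{equation}
On $\cH$ we have $B<0$ except at $O$. On the arc, $G=0$ forces $\nu_1<1<\nu_2$, so $B>0$. By (i), upstream solutions follow the arc and downstream solutions follow $\cH$.

Inserting \eqref{sup} into \eqref{roots} gives the envelopes of the whole upstream shock:
\begin{equation}\label{env}
\boxed{\;\rho_{\min}=1-\frac{M^2-1}{3}\big[(1+m)d(m)-1\big],\qquad
\rho_{\max}=1+\frac{M^2-1}{3}\big[1-(1-2m)d(m)\big].\;}
\end{equation}
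Here $d(0)=1$ and $d(1)=7/5$. The same ratio of elliptic integrals occurs in the Bogdanov--Takens bifurcation \cite{gh}.

We check that the motion along the arc is monotone. On $[\nu_1,\nu_2]$, $R$ is a function symmetric about the midpoint, multiplied by the decreasing factor $\nu_3-\rho$. The mean of $\rho$ with weight $R^{1/2}$ equals $1$ and lies below the midpoint, while the mean with weight $R^{-1/2}$ lies above it. Hence $\av\rho>1$, and
\begin{equation}\label{slope}
f=-2\av{\rho-1}-2\av{(\rho-1)^2}<0,\qquad 0<g/f<J .
\end{equation}
Differentiating $R(\nu_1)=0$ gives
\[
R'(\nu_1)\,\dot\nu_1=-\frac{4J}{L}\int_{\nu_1}^{\nu_2}\frac{(\rho-1)\sqrt R\;d\rho}{(\nu_2-\rho)(\nu_3-\rho)}<0 .
\]
The sign follows from $G=0$ and from the monotonicity of the denominator. For small $\ep$ the whole arc has $J>0$, so $d\nu_1/dm$ never vanishes. Thus the function $(1+m)d(m)$, which does not depend on $M$, increases strictly from $1$ to $14/5$. Consequently $m$ increases with $X$.

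There are therefore two regimes. If $M^2<8/3$, the shock has a soliton edge $m=1$, at which
\begin{equation}\label{sol}
\rho_{\min}=\frac{8-3M^2}{5},\qquad \rho_{\max}=\frac{4M^2+1}{5},\qquad
J=J_s\equiv\frac{4M^2+1}{5}\sqrt{\frac{8-3M^2}{5}} .
\end{equation}
There $\Delta=7\ep/5>\ep$, and $\Delta$ continues to grow along $\cS$ as $J$ decreases. By (iii) the solution remains on $\cS$. So a smooth subsonic region follows the shock.

If $M^2\ge8/3$, the density minima and the current reach zero at the parameter $m_0\le1$ given by
\[
(1+m_0)\,d(m_0)=\frac{M^2+2}{M^2-1}.
\]
No soliton edge is then possible in a flow with positive current.

Let $\cC_-$ be the arc \eqref{sup}, continued along $\cS$ in the first regime. It is a graph $P=P_-(J)$ over $0\le J\le M$, and all upstream solutions lie on it. At small amplitude $a=(\nu_2-\nu_1)/2$ we have $B\simeq\ep a^2$, and (i) gives $a\propto\exp(MX/\ep)$. This recovers the tail found in \cite{kk}.

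Downstream, the branch $r>1$ of $\cH$ has $J>M$ and cannot be traced back through the cusp, where $f<0$. Hence a downstream solution with $J(0)\le M$ lies on the hydraulic branch
\[
\cC_+=\{P=P_h(J),\ 0\le r_h\le1\}.
\]

\section{Matching at the obstacle}

For every $M$ we now have two explicit curves $\cC_\pm$, given by $P=P_\pm(J)$. On both of them $f\ne0$ for $0<J<M$. A solution with $J(0)=J_*<M$ is therefore fixed by the quadrature
\begin{equation}\label{quad}
\Ga x=\int_{J_*}^{J}\frac{dJ'}{f(J',P_\pm(J'))},\qquad \pm x>0,
\end{equation}
and it stays at $O$ beyond any point where it reaches $O$. For $J_*=M$ it is constant, by (i).

\medskip\noindent
\textbf{Theorem 1.} \emph{Fix $M>0$, $V$ and $j>0$. Every sequence of stationary flows with $J\ge j$ and $\Ga\to0$ has a subsequence with $J(0)\to J_*\le M$. Along it, $(J,P)$ converges to the solution \eqref{quad}, locally uniformly in $X\neq0$. The density is locally approximated by the corresponding conservative wave, and the drag tends to $P_-(J_*)-P_+(J_*)$.}

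\medskip
Apply the Lemma on $x\ge\Ga^{-1/2}$ and on $x\le-\Ga^{-1/2}$. Between these regions $J$ changes by $O(\Ga^{1/2})$, so the two limits have the same current $J_*$ at $X=0$. We have shown that $J_*\le M$ on the downstream side if $M\le1$, and on the upstream side if $M>1$. The two preceding sections then identify both limits. Finally, \eqref{bal} gives $F=P(-\Ga^{-1/2})-P(\Ga^{-1/2})+o(1)$. This proves the theorem.

\medskip
For $V=\varkappa\delta(x)$ and $M\ge1$ the constant $J_*$ can be found as well. The limiting density at $x>0$ is the constant $r_h(J_*)$. The jump $\phi'(+0)-\phi'(-0)=2\varkappa\phi(0)$ gives $P(-0)-P(+0)=2\varkappa^2\rho(0)-\varkappa\rho'(+0)$. Hence
\begin{equation}\label{drag}
F=P_-(J_*)-P_h(J_*)=2\varkappa^2r_h(J_*).
\end{equation}
By \eqref{hyd} and \eqref{slope}, the slope of $P_-$ is less than $J$ and that of $P_h$ is greater than $J$. So $P_--P_h$ decreases to zero as $J$ goes from $0$ to $M$, while $r_h$ increases from zero. Equation \eqref{drag} thus has exactly one root, and no subsequence is needed in Theorem~1.

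The drag grows from the linear-response value $2\varkappa^2$ \cite{pavloff,lpk} and saturates as $\varkappa\to\infty$:
\[
F\to\tfrac12\mu^2\quad(M^2\le\tfrac83),\qquad F\to\frac{2\mu^2m_0}{(1+m_0)^2}\quad(M^2\ge\tfrac83).
\]
For $1<M^2<8/3$ the shock detaches from the obstacle when $J_*<J_s$. With the edge values \eqref{sol}, this happens for
\begin{equation}\label{det}
|\varkappa|>\frac{(\rho_{\max}-r)\sqrt{r-\rho_{\min}}}{2r},\qquad
r=\tfrac14\Big(\rho_{\min}+\sqrt{\rho_{\min}^2+8\rho_{\min}\rho_{\max}}\Big).
\end{equation}
This threshold gives a natural explanation of the change of upstream pattern reported in \cite{lpk}.

For $M<1$, the value $J_*=M$ requires a solution of \eqref{ode} with $\Ga=0$ and current $M$ on the whole line. No such solution exists for a $\delta$ barrier above Hakim's critical strength \cite{hakim}. None exists for a sufficiently high Gaussian either. Indeed, $A=|\phi|$ is then bounded independently of the height, whereas
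\[
A''\ge M^2A^{-3}+2(V-\mu)A\ge c\,(V-\mu)^{3/4}
\]
wherever $V>\mu$, with $c=c(M)>0$. For these obstacles $J_*<M$, and the downstream shock \eqref{sub} is necessarily present.

\section{Existence of stationary flows}

It remains to show that the flows described by Theorem~1 exist.

\medskip\noindent
\textbf{Theorem 2.} \emph{For every $M>0$ and every $V$ there are $j>0$ and $\Ga_0>0$ such that, for all $0<\Ga<\Ga_0$, eq.~\eqref{gp} has a stationary flow with $J\ge j$.}

\medskip
Replace $V$ by its restriction to $[-n,n]$. It suffices to construct, for all large $n$, solutions on the whole line with $J\ge j$, where $j$ and $\Ga_0$ do not depend on $n$. Then (a) allows us to let $n\to\infty$, and (b) finishes the proof. The constant $j<M/2$ is chosen small below.

\paragraph{Shooting.}
For $V=0$, linearization about $(\rho,\rho',J)=(1,0,M)$ gives
\[
\lambda^3+4\ep\lambda+8\Ga M=0 .
\]
One root $\lambda$ is negative and the other two have positive real parts. The stable manifold is therefore a continuous family $\phi_s$, $s\in\mathbb R$, with $\rho-1\sim se^{\lambda x}$ at $+\infty$. Without the obstacle, members with the same sign of $s$ are translates of each other. For $s\neq0$, eq.~\eqref{B} gives $B<0$, and hence $\rho\ne1$, as long as $J>0$. By (b), such a solution cannot extend over the whole line with $J>j$. So for $s>0$ it blows up with $J>M$, and for $s<0$ its current falls to $j$. When $|s|$ is large, this happens to the right of $x=n$.

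Now continue $\phi_s$ to the left through the obstacle. Let $\cB$ be the set of $s$ for which it blows up at a finite point and has $J>j$ on its whole interval of existence. This set contains all large positive $s$ and no large negative $s$.

The set $\cB$ is open. At a blow-up point $\int\rho\,dx$ diverges, since otherwise \eqref{ode} would be a linear equation with an integrable coefficient. So $J\to+\infty$, and there is a point where $|\phi|>C$ and $J>j+1$. These inequalities persist for nearby $s$. By (a) they force blow-up within a distance $2$, over which $J$ can fall by at most $\Ga$, because $J'\le\Ga/2$.

Let $s_*$ be the largest number not in $\cB$. By continuity, $\phi_{s_*}$ has $J\ge j$. If it exists on the whole line, we are done. Otherwise it blows up, and its current has a minimum $J(x_0)=j$, at which $\rho(x_0)=1$. Suppose that this happens for a sequence $\Ga\to0$, with $n$ allowed to vary. We derive a contradiction, passing to subsequences when needed.

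\paragraph{The minimum is not far upstream.}
We first show that, for small $j$, a solution of \eqref{W} cannot have a local minimum $J=j$. At $J=0$ we have $\nu_2=2\mu m/(1+m)$ and $P=2\mu^2m/(1+m)^2$. Moreover $f=2\av\rho(1-\sigma)$, where
\[
\sigma=\frac{\av{\rho^2}}{\av\rho}=\nu_2\,\frac{\int_0^{\pi/2}w\sin^4\vartheta\,d\vartheta}{\int_0^{\pi/2}w\sin^2\vartheta\,d\vartheta},\qquad w=(1-m\sin^2\vartheta)^{-1/2}.
\]
Since $\partial_m\ln w$ increases with $\sin^2\vartheta$, we have $d\sigma/dm>0$. As $m$ goes from $0$ to $1$, $\sigma$ goes from $0$ to $\mu>1$. So $f(0,P)$ has exactly one zero with $P>0$, and there $\partial_Pf<0$. Near $J=P=0$ we have $f>0$ for $J>0$. Hence, for small $j$, every zero of $f(j,\cdot)$ is interior and has $\partial_Pf<0$. At such a zero $g=2J\av{(1-\rho)^2}>0$, so $\ddot J=g\,\partial_Pf<0$, as claimed.

Suppose that $\Ga x_0\le-c<0$. Apply the Lemma on $0\le X\le c/2$ with $x_k=x_0+\Ga^{-1/2}$. The limit has $J(0)=j$ and $J\ge j$, so $f\ge0$ at $X=0$. This point is not on $\cS$, because there $r_s(j)>1$ and $f<0$.

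Choose $\rho_b$ strictly between $\nu_2$ and $\nu_3$. Then $R(\rho_b)<0$ for all nearby $(J,P)$, and \eqref{cubic} prevents the density from crossing $\rho_b$. The exact solution therefore stays bounded over a fixed interval of negative $X$. The Lemma now yields a solution of \eqref{W} with a local minimum $J=j$, which is impossible. Hence $\liminf\Ga x_0\ge0$.

\paragraph{The case $M\ge1$.}
Put $x_1=\max(x_0,0)+\Ga^{-1/2}$. Since $J'\le\Ga/2$, we have $J(x_1)\to j$. On $x\ge x_1$ the Lemma gives a downstream solution, so $P(x_1)\to P_h(j)$ and $\rho(x_1)\to r_h(j)$. Take $j$ so small that $P_h(j)\exp(2\int|V|)<P_1$. Then (c) gives $\rho<1$ to the left of $x_1$, which contradicts blow-up.

\paragraph{The case $M<1$.}
Now the downstream density oscillates, and we use the phase of the oscillation as an additional free parameter. Choose $\eta>0$ with $P_ee^{5\eta}<P_1$. Choose $l>0$ with $2\int_{|x|>l}|V|<\eta$, and take $n>l$. In the plane of real data $(\phi,\phi')$, let
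\[
\cT_k=\{|\phi|<1,\ P\le P_ee^{k\eta}\},\qquad k=2,3 .
\]
These sets are star-shaped discs, and $\cT_3$ has the larger area.

For $\Ga=0$, the map from real data at $-l$ to real data at $l$ preserves area and fixes the origin. Follow a ray from the origin in $\cT_3$. As long as its image stays in $\cT_2$, the solution extends to the whole line if $V$ is set to zero outside $[-l,l]$. By (a) it is uniformly bounded, so the map remains defined. Since $\cT_3$ cannot be mapped into $\cT_2$, the image of some ray reaches the boundary of $\cT_2$.

We obtain a fixed path $\gamma$ of data at $x=l$, joining the origin to $\partial\cT_2$, whose solutions lie in $\cT_3$ at $x=-l$. If $\Ga$ is small and complex data at $l$ are close to $\gamma$, up to a constant phase, then $\rho(-l)<1$ and $P(-l)<P_ee^{4\eta}$. By (c), such a solution cannot blow up while $J\ge0$. All $\phi_s$ with $s\ge s_*$ do blow up with $J\ge j$. So it is enough to show that one of them has data at $l$ close to $\gamma$.

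Take $j$ so small that $|\ln(P_+(J)/P_e)|\le\eta/2$ for $J\le2j$. Let $s\ge s_*$, and suppose that $J(x)\le2j$ at some point $x\ge l$. Apply the Lemma to the right of $x+\Ga^{-1/2}$, and then use \eqref{trap} to return to $x$. For small $\Ga$ this gives, uniformly in $s$, $n$ and $x$,
\begin{equation}\label{ann}
\rho<1,\qquad |\ln(P/P_e)|<2\eta\qquad\text{on }[x,\,x+\Ga^{-1/2}].
\end{equation}
Since $\rho(x_0)=1$, it follows that $x_0<l$. Hence $\Ga x_0\to0$, and $J(l)\to j$ for $s=s_*$.

Now increase $s$. As long as $J(l)\le2j$, the bounds \eqref{ann} and (a) prevent blow-up on $[l,\infty)$. For large $s$ blow-up does occur there. So there is a first value $s^*>s_*$ at which $J(l)=2j$.

For $s_*\le s\le s^*$, the data at $l$ are described, up to a constant phase, by $J$, $P$ and the phase $\theta\in\mathbb R/\mathbb Z$ of the wave \eqref{cn}. These coordinates are continuous up to $J=0$. The point $(P,\theta)$ moves in the annulus $|\ln(P/P_e)|<2\eta$, which $\gamma$ crosses from one side to the other. We show that the number of turns made by this point tends to infinity. It must then meet $\gamma$. Since $J(l)\le2j$ and $j$ is small, the data at that value of $s$ are close to $\gamma$, and we have the contradiction.

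To count the turns, consider the vector $(\rho-r_h(J),\rho')$ on $x\ge l$. By \eqref{ann} and the Lemma, $(J,P)$ stays away from $\cH$ there. At a crossing of the level $\rho=r_h(J)$ we have
\[
\rho'^2=8r_h\,[P-P_h(J)]\ge c>0 .
\]
So the vector never vanishes, and all crossings are transversal. They are separated by a fixed distance, because $\rho'$ is equicontinuous on $x\ge l$. At $+\infty$ the vector has a limit that does not depend on $s$.

Let $N(s)$ be the number of turns that the vector makes on $[l,\infty)$. It equals half the number of crossings, up to $O(1)$. By continuity in $(s,x)$, the number of turns of $\theta$ between $s_*$ and $s^*$ is $|N(s_*)-N(s^*)|+O(1)$.

By the Lemma, a window of length $T$ contains $2T/L+O(1)$ crossings, where $1/L=0$ at $O$. Choose $x_2$ with $\Ga x_2$ fixed and beyond the end of the limiting shock, so that $B(x_2)\to0$. Each crossing takes place at a density bounded away from $1$. By \eqref{B}, the number of crossings beyond $x_2$ is therefore at most
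\[
1+\mathrm{const}\int_{x_2}^\infty(1-\rho)^2dx=o(1/\Ga).
\]
Summing over windows and letting $T\to\infty$, we find $\Ga N\to\int_0^\infty dX/L$ for $s=s_*$ and for $s=s^*$. Thus
\[
\Ga\,[N(s_*)-N(s^*)]\to\int_j^{2j}\frac{dJ}{Lf}>0,
\]
where the integral is taken along $\cC_+$. The number of turns tends to infinity, and Theorem~2 is proved.

\section{Conclusion}

The contrast with a conservative fluid can now be stated precisely. There the current through the obstacle must equal the incident current, and a strong obstacle cannot transmit it in a stationary way. With arbitrarily weak gain and loss, the current adjusts over a distance of order $1/\Ga$ to a value $J_*$ that the obstacle can transmit. By Theorem~2, such a state exists at every velocity, including the sound velocity. The critical strengths computed in \cite{kk} at $\Ga=0.05$ therefore do not bound the domain of existence as $\Ga\to0$: no fixed height is excluded.

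The adjustment follows the two curves $\cC_\pm$, which do not depend on the obstacle. In supersonic flow the shock \eqref{env} lies upstream, and it can reach a soliton edge and detach only for $M<\sqrt{8/3}$. In subsonic flow past a strong barrier the shock \eqref{sub} lies downstream. This qualifies the conclusion of \cite{kk} that smooth profiles replace downstream shocks, and it is consistent with the oscillating right tails seen there near the sound velocity.

The first integral is not tied to the cubic model. For a nonlinearity $U'(\rho)$ and a gain $\Ga w(\rho)$, eq.~\eqref{ham} holds with $R=2\rho[P-\mu\rho+U(\rho)]-J^2$ and $G=\int w\sqrt R\,d\rho$. This includes the stationary states of the reservoir model of \cite{wc} without reservoir diffusion. Theorems~1 and~2, however, have been proved only for \eqref{gp}. We have not estimated $\Ga_0$, classified flows whose current reverses or tends to zero, or studied dynamical stability. In particular, the subsonic flows with a downstream shock may be unstable.

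\begin{thebibliography}{99}
\bibitem{cc} I. Carusotto and C. Ciuti, Rev. Mod. Phys. \textbf{85}, 299 (2013).
\bibitem{hakim} V. Hakim, Phys. Rev. E \textbf{55}, 2835 (1997).
\bibitem{pavloff} N. Pavloff, Phys. Rev. A \textbf{66}, 013610 (2002).
\bibitem{legk} A. M. Leszczyszyn, G. A. El, Yu. G. Gladush and A. M. Kamchatnov, Phys. Rev. A \textbf{79}, 063608 (2009).
\bibitem{kk} A. M. Kamchatnov and Y. V. Kartashov, EPL \textbf{97}, 10006 (2012); arXiv:1112.4142.
\bibitem{kk2} Y. V. Kartashov and A. M. Kamchatnov, \emph{Stationary one-dimensional dispersive shock waves}, arXiv:1112.1842.
\bibitem{k04} A. M. Kamchatnov, Physica D \textbf{188}, 247 (2004).
\bibitem{lpk} P.-\'E. Larr\'e, N. Pavloff and A. M. Kamchatnov, Phys. Rev. B \textbf{86}, 165304 (2012); arXiv:1207.1648.
\bibitem{ks} R. Koll\'ar and A. Scheel, SIAM J. Appl. Dyn. Syst. \textbf{6}, 236 (2007).
\bibitem{kh} N. Kopell and L. N. Howard, Stud. Appl. Math. \textbf{64}, 1 (1981).
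\bibitem{doelman} A. Doelman, Physica D \textbf{40}, 156 (1989).
\bibitem{nvv} A. Neishtadt, D. Vainchtein and A. Vasiliev, in \emph{IUTAM Symposium on Hamiltonian Dynamics, Vortex Structures, Turbulence} (Springer, 2008), p.~89.
\bibitem{av} Z. Artstein and A. Vigodner, Proc. R. Soc. Edinburgh A \textbf{126}, 541 (1996).
\bibitem{kb} J. Keeling and N. G. Berloff, Phys. Rev. Lett. \textbf{100}, 250401 (2008).
\bibitem{gh} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, 1983), Sect.~7.3.
\bibitem{wc} M. Wouters and I. Carusotto, Phys. Rev. Lett. \textbf{99}, 140402 (2007).
\end{thebibliography}

\end{document}
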